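\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Non-compact classical supergroups in Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
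\maketitle

\begin{abstract}
Howe duality is studied for dual pairs which consist of a real classical Lie group and a classical Lie supergroup, such as $(Sp(2k,\mR),OSp(p,q|2n))$ and $(U(a,b),U(p,q|n))$. Neither member is assumed to be compact. We prove that the irreducible quotients of the oscillator representation define a bijection, for all real forms, as soon as the superdimension reaches an explicit bound. For the two examples the conditions are $p+q-2n\ge 2k+1$ and $p+q-n\ge a+b$. The correspondence is also determined: every full theta lift has the same lattice of submodules as the ordinary theta lift of an explicit translate. Below the bound this description remains valid under an explicit condition, but Howe duality is false in general, and the bound is sharp for $Sp(2k,\mR)$ and $U(r,r)$. Finally we find all indefinite signatures in which Howe duality holds for the pair $(\osp(m|2n),\mathfrak{sl}_2)$ of harmonic analysis.
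\end{abstract}

\noindent\textbf{MSC 2020 :} 22E46, 17B10, 11F27, 58C50\\
\textbf{Keywords :} Howe duality, theta correspondence, orthosymplectic supergroup, Harish-Chandra modules, translation functors

\section{Introduction}

Harmonic analysis on the superspace $\mR^{m|2n}$ is governed by two commuting algebras, $\osp(m|2n)$ and the copy of $\mathfrak{sl}_2$ generated by the Laplace operator and the norm squared. Coulembier \cite{Cou} proved that they decompose the polynomials without multiplicities when the superdimension $M=m-2n$ is not in $-2\mN$. He also described indecomposable modules which appear otherwise, see further \cite{LS}. This is a super version of the compact case of Howe duality. Much of the strength of the ordinary theory lies in the non-compact case. For a real dual pair such as $(Sp(2k,\mR),O(p,q))$ the oscillator representation is no longer a direct sum of irreducible modules. Howe \cite{HoweT} proved that its irreducible quotients nevertheless define a bijection between representations of the two groups, the theta correspondence.

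Dual pairs formed by a classical group and a Lie superalgebra go back to \cite{HoweR}. In the dualities of \cite{HoweR,CZ,CW,Cou,LM}, one of the members acts through finite dimensional representations. Merino and Salmasian \cite{MS} classified the real dual pairs of supergroups and proved their double commutant property, but left Howe duality in general open. The problem is recorded again in \cite{LM}, where the study of $(O(p,q),OSp(2|2))$ by Lu and Howe \cite{LH} is named as the first step. The proof in \cite{HoweT} does not carry over. It rests on the Fischer decomposition for the maximal compact subgroups, and compact supergroups need not act completely reducibly.

In this paper we treat the non-compact forms of the pairs in \cite{HoweR}. One member is any real classical group which occurs in a dual pair. Put $h=k$, $2k+1$ or $d-1$ if it is of type $GL(k)$, $Sp(2k)$ or $O(d)$. The other member is a supergroup whose natural module has superdimension $M$. We prove in Theorem \ref{duality} that Howe duality holds whenever $M\ge h$. Theorem \ref{main} also identifies the correspondence. The full theta lift of an irreducible module $\pi$ to the supergroup has the same submodule lattice as the ordinary theta lift of a translate $T\pi$. For $OSp(p,q|2n)$ this translation adds $n$ to each non-zero coordinate of the infinitesimal character. Non-vanishing, length and irreducibility of lifts are thus reduced to the same questions for Lie groups.

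For $M<h$, Theorem \ref{main} still applies to the infinitesimal characters which are not critical in the sense of Definition \ref{critical}, with a size restriction for some orthogonal groups. The exclusion is necessary. In Theorem \ref{failure} we show that Howe duality is false for supergroups in general, and that it already fails at $M=h-1$ for every $Sp(2k,\mR)$ and every $U(r,r)$. For the pair studied in \cite{Cou} the answer is complete: if $p,q\ge1$, Howe duality for $(SL(2,\mR),OSp(p,q|2n))$ fails exactly when $p$ and $q$ are even and $M\le2$ (Theorem \ref{sl2}).

The proof of Theorem \ref{main} is a Morita equivalence between quotients of the enveloping algebras of $\osp(m|2n)$ and $\mathfrak{so}(m)$, and likewise in the other types. It allows us to use Howe's theorem, which we do not reprove. The equivalence resembles that of Gorelik \cite{Gor} for strongly typical modules, but theta lifts are usually atypical. A link between a super dual pair and translation functors appears in \cite{LH}. We combine the projective functors of Bernstein and Gelfand \cite{BG}, split into Casimir eigenspaces as in \cite{CR}, with one quadratic identity in the Weyl algebra. For tori, Morita equivalences between such invariant algebras are studied in \cite{MV}. The counterexamples use the degenerate principal series in the manner of Kudla and Rallis \cite{KR}.

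We do not describe the correspondence at critical infinitesimal characters in general. Pairs in which an orthogonal group acts only through a pin cover are not considered. For pairs of two proper supergroups we only show that multiplicity one can fail.

The first section below collects what is needed on dual pairs and Verma modules. The invariant operators on the oscillator representation are then organized in a category, in which the quadratic identity is proved. Next the translation $T$ is constructed and shown to generate the Grassmann algebra in this category. The last section contains the duality theorems and the counterexamples.

\section{Preliminaries}

\subsection{Real dual pairs}

We write $\mN=\{0,1,2,\dots\}$. For $s\in\frac12\mZ$ we put $\Sigma_s=\{-s,-s+1,\dots,s\}$, which is empty if $s<0$.

Fix an irreducible real reductive dual pair $(G_\mR,H_\mR)$. It is one of
\begin{gather*}
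(Sp(2k,\mR),O(p,q)),\qquad (Sp(a,b),O^*(2r)),\qquad (Sp(2k,\mC),O(m,\mC)),\\
(U(a,b),U(p,q)),\qquad (GL(a,\mathbb D),GL(r,\mathbb D))\quad\mbox{with }\mathbb D=\mR,\mC,\mathbb H,
\end{gather*}
taken in either order. Unless the contrary is stated, we assume that the groups are not complex. The complexification $G$ of $G_\mR$ and the complexified Lie algebra $\fh$ of $H_\mR$ are then given by the following table. Its last two columns are explained in the next subsection.
\[
\begin{array}{c|c|c|c|c}
G&\fh&h&\fg'&M\\ \hline
GL(k)&\mathfrak{gl}(m)&k&\mathfrak{gl}(m|n)&m-n\\
Sp(2k)&\mathfrak{so}(m)&2k+1&\osp(m|2n)&m-2n\\
O(d),\ k=\lfloor d/2\rfloor&\mathfrak{sp}(m)&d-1&\mathfrak{spo}(m|2n)&m-2n
\end{array}
\]
We replace $GL(k)$ by the double cover on which $\det^{1/2}$ is defined, without changing the notation. Let $\fg$ be the Lie algebra of $G$, $\cU$ its enveloping algebra and $E$ its natural module. We give $\fg$ the form $\mathrm{tr}_E(AB)$ if $G=GL(k)$ and $\frac12\mathrm{tr}_E(AB)$ otherwise. The standard weights $\epsilon_1,\dots,\epsilon_k$ are then orthonormal, and the Casimir element $C$ acts on $E$ and $E^*$ as $h$.

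Let $\cW$ be the Weyl algebra of $E\otimes\mC^m$, or of the sum of this space and its dual if $G=GL(k)$. It contains $\fg$ and $\fh$ as symmetrized quadratic elements. The Fock model $\omega_0$ of the oscillator representation is a $\cW$-module. It carries compatible and commuting actions of finite covers $K$ and $K'$ of maximal compact subgroups of $G_\mR$ and $H_\mR$. We choose $K$ so that it maps to $G$. For a $(\fg,K)$-module $\sigma$, the coinvariants
\[
\Gamma(\sigma)=(\omega_0\otimes\sigma)_{\fg,K}
\]
form an $(\fh,K')$-module. The ordinary full theta lift of an irreducible $(\fg,K)$-module $\pi$, with contragredient $\pi^\vee$, is $\Theta_0(\pi)=\Gamma(\pi^\vee)$. The next result is Theorem 2.1 of \cite{HoweT}. It includes the complex pairs.

\begin{theorem}[Howe]\label{howe}
The module $\Theta_0(\pi)$ has finite length. If it is non-zero, it has a unique maximal proper submodule. The irreducible quotient $\theta_0(\pi)$ determines $\pi$ up to isomorphism.
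\end{theorem}

\subsection{Dual pairs on superspace}

Fix $n\ge1$ and add anti-commuting variables:
\[
S=\Lambda(E\otimes\mC^n),\qquad \omega=\omega_0\otimes S .
\]
For $G=GL(k)$ the action on $S$ is twisted by $\det^{-n/2}$. The algebra $\End S$ is a Clifford algebra. The $G$-invariant (super)symmetrized quadratic elements of $\cW\otimes\End S$ form the Lie superalgebra $\fg'\supset\fh$ of the table, and $M$ is the superdimension of its natural module. We set
\[
\nu=\frac{m-M}{2}.
\]
For $(Sp(2k,\mR),O(p,q))$, the module $\omega$ consists of Schwartz functions of $k$ supervectors in $\mR^{p,q|2n}$. The algebra $\fg$ is generated by their inner products and the corresponding Laplace operators, and $\fg'$ acts by Killing vector fields. We denote this pair by $(Sp(2k,\mR),OSp(p,q|2n))$, and similarly in the other cases. The setting of \cite{Cou} is $k=1$, $q=0$.

We need two facts from invariant theory, see Theorem 7 of \cite{HoweR} for the first and the skew dualities in \cite{HoweP} for the second.

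\begin{theorem}\label{fft}
\textup{(i)} The algebra $\cW^G$ is generated by $\fh$, and $(\cW\otimes\End S)^G$ is generated by $\fg'$.

\textup{(ii)} All weights of $S$ lie in $\Sigma_\nu^k$. Every irreducible $G$-module with an extremal weight in $\Sigma_\nu^k$ occurs in $S$.
\end{theorem}

\begin{definition}
The full theta lift of an irreducible $(\fg,K)$-module $\pi$ is the $(\fg',K')$-module
\[
\Theta(\pi)=(\omega\otimes\pi^\vee)_{\fg,K}=\Gamma(S\otimes\pi^\vee).
\]
\end{definition}

So $\pi\otimes\pi'$ is a quotient of $\omega$ if and only if $\pi'$ is a quotient of $\Theta(\pi)$. Since $\Gamma$ is right exact and $S\otimes\pi^\vee$ has finite length, $\Theta(\pi)$ has finite length. The degree operator on $S$ belongs to $\fg'$ up to a constant, so all subquotients of $\Theta(\pi)$ are $\mZ_2$-graded.

For a complex pair one uses holomorphic and anti-holomorphic variables. Then $G$, $\fg$, $\fh$ and $\fg'$ are replaced by products of two copies of the objects above, and $\cW$ and $S$ by their tensor squares. The numbers $h$, $m$, $d$ and $M$ refer to one copy.

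\subsection{Verma modules and translation}

We use the standard positive roots. Let $\Delta(\zeta)$ be the Verma module with highest weight $\zeta-\rho$, with simple quotient $L(\zeta)$ and central character $\chi_\zeta$. The element $C$ acts on it as $(\zeta,\zeta)-(\rho,\rho)$. The weight $\zeta$ is called dominant if $(\zeta,\alpha^\vee)$ is not a negative integer for any positive root $\alpha$. For the following results see Sections 3 and 4 of \cite{BG} and Chapters 4 and 6 of \cite{Jan}.

\begin{theorem}\label{bg}
Let $\lambda$ be dominant.

\textup{(i)} The module $\Delta(\lambda)$ is projective in the category $\cO$.

\textup{(ii)} The algebra $\cU/\cU\ker\chi_\lambda$ maps isomorphically onto the algebra of $\mathrm{ad}\,\fg$-finite linear endomorphisms of $\Delta(\lambda)$.

\textup{(iii)} Let $\eta$ be dominant, with the same stabilizer in the Weyl group as $\lambda$, and let $F_\mu$ be a finite dimensional simple module with extremal weight $\mu=\eta-\lambda$. Tensoring with $F_\mu$ and projecting to the generalized central character $\chi_\eta$ is an equivalence from $\fg$-modules with central character $\chi_\lambda$ to those with central character $\chi_\eta$. It sends $\Delta(\lambda)$ to $\Delta(\eta)$.
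\end{theorem}

Order $\mC$ lexicographically, first by real part and then by imaginary part, and write $\succeq$ for this order. A \emph{parameter} is a weight with $\lambda_1\succeq\dots\succeq\lambda_k$, and also $\lambda_k\succeq0$ if $G\ne GL(k)$. Parameters are dominant, and they label the $G$-orbits of central characters. Such an orbit has one element, unless $G=O(2k)$ and $\lambda_k\neq0$, in which case it has two. Let $\cU_\lambda$ be the product of the algebras $\cU/\cU\ker\chi$ over the orbit of $\chi_\lambda$. It is a quotient of $\cU$ on which $G$ acts.

The parameter of an irreducible $(\fg,K)$-module $\pi$ is defined to be the $\lambda$ for which $\pi^\vee$ is a $\cU_\lambda$-module. For complex pairs it consists of two weights.

\section{The theta lift and invariant operators}

Theorem \ref{howe} raises three problems for the representation $\omega$.
\begin{itemize}
\item \textbf{P1}: Does every non-zero $\Theta(\pi)$ have a unique maximal proper submodule?
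\item \textbf{P2}: Does an irreducible quotient of $\Theta(\pi)$ determine $\pi$?
\item \textbf{P3}: When is $\Theta(\pi)$ non-zero, and what is its structure?
\end{itemize}
We say that \emph{Howe duality holds} if the answers to \textbf{P1} and \textbf{P2} are positive. These two problems are treated in Theorems \ref{duality}, \ref{failure} and \ref{sl2}, and \textbf{P3} in Theorem \ref{main}. To compare $\Theta$ with $\Theta_0$, we consider the spaces $\Gamma(F\otimes\pi^\vee)$ for all finite dimensional $G$-modules $F$ at once.

Fix a parameter $\lambda$. For finite dimensional $G$-modules $F$ and $F'$ put
\[
\cN=\cW\otimes\Hom(F,F')\otimes\cU_\lambda .
\]
The group $G$ acts on $\cN$ by conjugation. Let $\fg\cN$ be the span of the products $A^{\rm diag}x$ with $x\in\cN$ and $A\in\fg$, where $A^{\rm diag}=A\otimes1\otimes1+1\otimes A\otimes1+1\otimes1\otimes A$. Define
\[
\cB(F,F')=\left(\Hom(F,F')\otimes\cU_\lambda\right)^G,\qquad
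\cC(F,F')=(\cN/\fg\cN)^G=\cN^G/(\fg\cN)^G .
\]
Invariant elements commute with $A^{\rm diag}$, so composition is well defined in both cases.

\begin{definition}
The categories $\cB$ and $\cC$ have as objects the pairs $X=(F,e)$, with $e$ an idempotent in $\cB(F,F)$. The spaces of morphisms from $(F,e)$ to $(F',e')$ are $e'\cB(F,F')e$ and $e'\cC(F,F')e$ respectively. We say that $Y$ \emph{generates} $X$ if, in $\cC$, the object $X$ is a direct summand of a finite sum of copies of $Y$.
\end{definition}

Here ``direct summand'' means that the identity of $X$ factors through the other object. Generation is transitive, and a summand in $\cB$ is a summand in $\cC$. We write $F$ for $(F,1)$.

An object $X=(F,e)$ sends a $\cU_\lambda$-module $\sigma$ to the $\fg$-module $X(\sigma)=e(F\otimes\sigma)$. If $\sigma$ is a $(\fg,K)$-module, so is $X(\sigma)$, and a morphism $X\to Y$ in $\cC$ induces a linear map $\Gamma(X(\sigma))\to\Gamma(Y(\sigma))$. In particular, if $\pi$ has parameter $\lambda$, then $\Theta(\pi)$ is a module for
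\[
\cR_\lambda=\End_{\cC}(S).
\]
The group $K'$ acts on the morphisms of $\cC$ through $\cW$. This action is compatible with the one on the spaces $\Gamma(X(\sigma))$, and it fixes the morphisms which come from $\cB$.

\begin{lemma}\label{End}
The natural map $\cU(\fg')\to\cR_\lambda$ is surjective.
\end{lemma}
\begin{proof}
Modulo $\fg\cN$, a left factor $1\otimes1\otimes A$ can be replaced by $-A\otimes1\otimes1-1\otimes A\otimes1$. Induction on the degree in $\cU_\lambda$ gives $\cN=\cW\otimes\End S+\fg\cN$. Now take $G$-invariants and apply Theorem \ref{fft}(i).
\end{proof}

Theorem \ref{bg}(ii) gives an isomorphism
\begin{equation}\label{eval}
\left(\Hom(F,F')\otimes\cU/\cU\ker\chi_\lambda\right)^{\fg}\;\cong\;\Hom_{\fg}\left(F\otimes\Delta(\lambda),F'\otimes\Delta(\lambda)\right).
\end{equation}
In particular the morphism spaces of $\cB$ are finite dimensional.

\begin{lemma}\label{summand}
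Suppose that $X(\Delta(\lambda))$ is isomorphic to a direct summand of $Y(\Delta(\lambda))$. If $G$ is connected, then $X$ is a summand of $Y$ in $\cB$. If $G=O(d)$, it is a summand of $Y\oplus (Y\otimes\det)$.
\end{lemma}
\begin{proof}
By \eqref{eval}, the identity of $X$ factors through $Y$ as $ba$, where $a$ and $b$ are $\fg$-invariant and have coefficients in $\cU/\cU\ker\chi_\lambda$. This settles the connected case. Let $G=O(d)$ and take $s\in O(d)\setminus SO(d)$. If $s$ moves $\chi_\lambda$, then $s(a)$ and $s(b)$ have coefficients in the other factor of $\cU_\lambda$, and we use $a+s(a)$ and $b+s(b)$. Otherwise write $a=a_++a_-$ and $b=b_++b_-$ as sums of eigenvectors of $s$. The identity of $X$ is invariant, so it equals $b_+a_++b_-a_-$. The two terms factor through $Y$ and $Y\otimes\det$.
\end{proof}

For $X=(F,e)$ put $E\otimes X=(E\otimes F,1\otimes e)$. In $\cB$ this object has the endomorphism
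\[
D=C_{E\otimes X}-1\otimes C_X ,
\]
where $C_X$ denotes the action of the Casimir element on $X(\sigma)$. It is natural in $X$. Hence $E\otimes X$ is a finite direct sum of generalized eigenspaces $(E\otimes X)_z$, which are functorial in $X$. The same holds for $E^*$, and for modules in $\cO$ instead of objects of $\cB$. We call $X\mapsto(E\otimes X)_z$ and $X\mapsto(E^*\otimes X)_z$ the \emph{steps with eigenvalue $z$}. A step is \emph{allowed} if $z\ne m-h$.

\begin{lemma}\label{step}
If $Y$ is obtained from $X$ by an allowed step, then $X$ generates $Y$.
\end{lemma}
\begin{proof}
Let $e_i$ be a basis of $E$, with dual basis $e^i$ and matrix units $e_{ij}$. Let $v_a$ be a basis of $\mC^m$ and $w_{ia}\in\cW$ the generator $e_i\otimes v_a$. Let $w^{ia}$ be the generators with $[w^{ia},w_{jb}]=\delta_{ij}\delta_{ab}$, taken in the dual summand if $G=GL(k)$. The elements
\[
x_a=\sum_iw^{ia}\otimes e_i,\qquad y_a=\sum_jw_{ja}\otimes e^j\qquad(1\le a\le m)
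\]
are $G$-invariant. They define morphisms $x_a:X\to E\otimes X$ and $y_a:E\otimes X\to X$ in $\cC$, and
\[
\sum_ax_ay_a=\frac m2+\sum_{i,j}Q_{ji}\otimes e_{ij}\qquad\mbox{with}\qquad Q_{ji}=\frac12\sum_a\left(w^{ia}w_{ja}+w_{ja}w^{ia}\right).
\]
The commutator with $Q_{ji}$ acts on $E\otimes\mC^m$ as $e_{ji}$ if $G=GL(k)$. Otherwise it acts as $e_{ji}-e_{ji}^\dagger$, where $\dagger$ is the adjoint for the form on $E$. So $Q_{ji}$ is the image in $\cW$ of that element of $\fg$. With our normalization of the form on $\fg$, this means that $\sum Q_{ji}\otimes e_{ij}=\Omega_{\cW,E}$. Here $\Omega=\sum_lA_l\otimes A^l$ for dual bases of $\fg$, and the subscripts indicate the factors on which it acts.

The invariant element $\sum_lA_l^{\rm diag}\,(A^l)_E=\Omega_{\cW,E}+h+\Omega_{E,X}$ vanishes in $\cC$. Since $D=h+2\Omega_{E,X}$, we obtain
\begin{equation}\label{key}
\sum_{a=1}^mx_ay_a=\frac12\,(m-h-D)\qquad\mbox{in }\End_{\cC}(E\otimes X).
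\end{equation}
For $z\ne m-h$ the right-hand side is invertible on $(E\otimes X)_z$. The identity of that object therefore factors through $X^{\oplus m}$. For $G=GL(k)$ and $E^*$, the same calculation applies with $(w^{ia},-w_{ia})$ in place of $(w_{ia},w^{ia})$. In the other cases $E^*\cong E$.
\end{proof}

\section{Translation of the parameter}

\subsection{Critical parameters}

Put
\[
t=\frac{h-1-M}{2},\qquad t_0=\frac{h-1-m}{2}=t-\nu .
\]
Let $[\lambda]$ be the set $\{\lambda_1,\dots,\lambda_k\}$ if $G=GL(k)$, and $\{\pm\lambda_1,\dots,\pm\lambda_k\}$ otherwise. Multiplicities are ignored.

\begin{definition}\label{critical}
The parameter $\lambda$ is \emph{critical} if $[\lambda]\cap\Sigma_t$ has more elements than $\Sigma_{t_0}$. For a complex pair, the parameter is critical if one of its two weights is.
\end{definition}

If $M\ge h$, then $\Sigma_t$ is empty and no parameter is critical. If $m\ge h$, then $\lambda$ is critical exactly when one of its coordinates lies in $\Sigma_t$.

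For the rest of this section, $\lambda$ is not critical. Choose a set $J$ with
\[
[\lambda]\cap\Sigma_t\subset J\subset\Sigma_t,\qquad |J|=|\Sigma_{t_0}|,
\]
and with $J=-J$ if $G\ne GL(k)$. The last condition can be met because $|\Sigma_{t_0}|$ is even if $t\notin\mZ$, and odd or zero if $t\in\mZ$. Let $f:J\to\Sigma_{t_0}$ be the increasing bijection, and define a weight $\eta$ by
\begin{equation}\label{eta}
\eta_j=\begin{cases}
f(\lambda_j)&\mbox{if }\lambda_j\in\Sigma_t,\\
0&\mbox{if }\lambda_j=0\notin\Sigma_t\mbox{ and }G\ne GL(k),\\
\lambda_j+\nu&\mbox{for the other }\lambda_j\succeq0,\\
\lambda_j-\nu&\mbox{for the other }\lambda_j\prec0.
\end{cases}
\end{equation}
If $J$ is not empty, it omits $2\nu$ points of $\Sigma_t$, so $f(x)-x\in\Sigma_\nu$. Hence $\mu=\eta-\lambda$ lies in $\Sigma_\nu^k$. The assignment $\lambda_j\mapsto\eta_j$ preserves differences modulo $\mZ$ and is strictly increasing on each class modulo $\mZ$. For $G\ne GL(k)$ we have $\eta_j\succeq0$, with equality exactly when $\lambda_j=0$. So $\eta$ is dominant and has the same stabilizer as $\lambda$.

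By Theorem \ref{fft}(ii), there is an irreducible $G$-summand $F$ of $S$ which contains the simple $\fg$-module $F_\mu$. Projection onto $F_\mu$, followed by projection to the generalized central character $\chi_\eta$, is a $\fg$-invariant idempotent $e'$ in $\End F\otimes\cU/\cU\ker\chi_\lambda$. If $G$ fixes $\chi_\lambda$, then it fixes $\chi_\eta$ and $F=F_\mu$, and we put $e=e'$. Otherwise we put $e=e'+s(e')$ with $s\in O(2k)\setminus SO(2k)$. This defines an object
\[
T=(F,e),
\]
which is a direct summand of $S$. For $\pi$ with parameter $\lambda$ we write $T\pi=T(\pi^\vee)^\vee$.

\begin{lemma}\label{T}
\textup{(i)} If $\pi$ is irreducible with parameter $\lambda$, then $T\pi$ is irreducible and determines $\pi$.

\textup{(ii)} The natural map $\cU(\fh)\to\End_{\cC}(T)=e\cR_\lambda e$ is surjective.
\end{lemma}
\begin{proof}
(i) Apply Theorem \ref{bg}(iii) to each central character in the orbit of $\chi_\lambda$. It shows that $\sigma\mapsto T(\sigma)$ is bijective on $\fg$-submodules and on $\fg$-homomorphisms. Both bijections commute with $K$, because $e$ is $G$-invariant.

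(ii) By Theorem \ref{bg}(ii) for $\lambda$, the algebra $e'(\End F\otimes\cU/\cU\ker\chi_\lambda)e'$ consists of the $\mathrm{ad}\,\fg$-finite endomorphisms of $T(\Delta(\lambda))=\Delta(\eta)$. By the same statement for $\eta$, the diagonal action identifies it with $\cU/\cU\ker\chi_\eta$. So $\cU$ maps onto $e(\End F\otimes\cU_\lambda)e$. For an orbit with two elements we use here that $s(\chi_\eta)\ne\chi_\eta$. The argument of Lemma \ref{End} now shows that $\cW^G$ maps onto $\End_{\cC}(T)$, and Theorem \ref{fft}(i) applies.
\end{proof}

\subsection{Paths of weights}

We want to reach all of $S$ from $T$ by allowed steps. This requires a lemma on Verma modules. A \emph{block} is a maximal set of indices on which $\lambda$, or equivalently $\eta$, is constant. The blocks are intervals.

\begin{lemma}\label{path}
Let $\xi\in\eta+\mZ^k$ satisfy
\begin{itemize}
\item[\textup{(a)}] $\xi_i\preceq\xi_j$ if $i<j$ lie in the same block,
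\item[\textup{(b)}] $\xi_j\preceq0$ if $\eta_j=0$ and $G\ne GL(k)$.
\end{itemize}
Then there is a path $\eta=\zeta^0,\zeta^1,\dots,\zeta^r=\xi$ with increments $\pm\epsilon_j$, along which each coordinate is monotone, with the following property. The steps with eigenvalues $(\zeta^{i},\zeta^{i})-(\zeta^{i-1},\zeta^{i-1})$, taken with $E$ for an increment $\epsilon_j$ and with $E^*$ for $-\epsilon_j$, transform $\Delta(\eta)$ into a module which has $\Delta(\xi)$ as a quotient.
\end{lemma}
\begin{proof}
The module $E\otimes\Delta(\zeta)$ has a filtration with subquotients $\Delta(\zeta+\beta)$, where $\beta$ runs through the weights of $E$ and the lower weights are on top. On such a subquotient $D$ acts as
\begin{equation}\label{eigen}
1\pm2\zeta_j\quad\mbox{if }\beta=\pm\epsilon_j,\qquad 0\quad\mbox{if }\beta=0 .
\end{equation}
So $\Delta(\zeta+\beta)$ is a quotient of the corresponding generalized eigenspace, provided that no weight lower than $\beta$ gives the same eigenvalue. The same holds for $E^*$. This proviso is met in the following cases.
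\begin{itemize}
\item $\beta=-\epsilon_j$, and $\zeta_i\ne\zeta_j$ for all $i<j$.
\item $\beta=\epsilon_j$, and $\zeta_l\ne\zeta_j$ for all $l>j$. For $G\ne GL(k)$ we also require $\zeta_j\succ0$ and $\zeta_l\succeq0$ for all $l$.
\end{itemize}
As steps are exact functors, it suffices to find a path which consists of such moves.

First raise each coordinate with $\xi_j\succ\eta_j$ to its final value. Treat the blocks from left to right, and each block from right to left. When coordinate $j$ is raised, the later coordinates of its block are already at values $\xi_l\succeq\xi_j\succ\zeta_j$. Those of later blocks are at $\eta_l\notin\eta_j+\mN$. For $G\ne GL(k)$, all coordinates are $\succeq0$ during this stage, and $\eta_j\succ0$ by (b).

Then lower each coordinate with $\xi_j\prec\eta_j$ to its final value. Treat the blocks from right to left, and each block from left to right. When coordinate $j$ is lowered, the earlier coordinates of its block are at values $\xi_i\preceq\xi_j\prec\zeta_j$. Those of earlier blocks lie in $\eta_i+\mN$, which does not meet $\eta_j-\mN$.
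\end{proof}

\begin{lemma}\label{det}
If $G=O(d)$ and $m\ge d$, then $T$ generates $T\otimes\det$.
\end{lemma}
\begin{proof}
Here $\Sigma_{t_0}$ is empty, so $[\lambda]$ does not meet $\Sigma_t$. By \eqref{eta}, each coordinate of $\eta$ is either $0$ or $\succ1$.

Let $d$ be odd. The step $T'=(E\otimes T)_0$ is allowed, as $m-h\ge1$, and \eqref{eigen} gives $T'(\Delta(\lambda))\cong\Delta(\eta)$. By Lemma \ref{summand}, $T\otimes\det$ is a summand of $T'\oplus(T'\otimes\det)$ in $\cB$. The central element $-1\in G$ acts on $F\otimes\det$ and $E\otimes F\otimes\det$ by opposite scalars, so $\cB$ has no non-zero morphisms between them. Hence $T\otimes\det$ is a summand of $T'$, which $T$ generates by Lemma \ref{step}.

Let $d$ be even, and let $r$ be the number of zero coordinates of $\eta$. Obtain $T'$ from $T$ by $r$ steps with eigenvalue $1$, and $T''$ from $T'$ by $r$ steps with eigenvalue $-1$. These steps are allowed. Indeed, if $r>0$ then $0\notin\Sigma_t$, so the integer $t$ is negative and $m-h=2n-1-2t\ge3$.

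By \eqref{eigen}, a step of the first kind moves a coordinate from $0$ to $\pm1$, and a step of the second kind moves a coordinate from $\pm1$ to $0$. So $T'(\Delta(\lambda))$ is filtered by modules $\Delta(\zeta)$ with $\zeta_1\cdots\zeta_k\ne0$. The Pfaffian element of the centre of $\cU$ is therefore invertible on $T'$. Since it transforms under $G$ by $\det$, we get $T'\cong T'\otimes\det$ and thus $T''\cong T''\otimes\det$. Moreover $T''(\Delta(\lambda))$ is non-zero and filtered by copies of the projective module $\Delta(\eta)$. By Lemma \ref{summand}, $T\otimes\det$ is a summand of $T''\oplus T''$, which $T$ generates by Lemma \ref{step}.
\end{proof}

\begin{theorem}\label{generation}
Let $\lambda$ be non-critical. If $G\ne O(d)$, or $G=O(d)$ and $m\ge d$, then $T$ generates $S$, that is,
\[
\cR_\lambda\, e\,\cR_\lambda=\cR_\lambda .
\]
In the remaining case $T\oplus(T\otimes\det)$ generates $S$.
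\end{theorem}
\begin{proof}
Let $L(\xi)$ be a simple quotient of $S\otimes\Delta(\lambda)$. The Verma filtration shows that $\xi-\lambda$ is a weight of $S$, so
\begin{equation}\label{window}
\xi_j\in\lambda_j+\Sigma_\nu\qquad\mbox{for all }j .
\end{equation}
In particular $\xi\in\eta+\mZ^k$. Let $\alpha$ be a simple root orthogonal to $\lambda$. Then $(\xi,\alpha^\vee)$ is an integer, and it is not positive. Otherwise $S^*\otimes L(\xi)$ would be locally finite for the copy of $\mathfrak{sl}_2$ attached to $\alpha$, whereas the non-zero map $\Delta(\lambda)\to S^*\otimes L(\xi)$ provides a highest weight vector of weight $-1$ for it.

For $G\ne O(2k)$ these inequalities give (a) and (b) of Lemma \ref{path}. They also do so for $G=O(2k)$, except that for $\lambda_k=0$ we may have to change the sign of $\xi_k$. This is harmless. In that case the diagram automorphism fixes $\lambda$ and is induced by $G$, so for every object $Y$ it permutes the simple quotients of $Y(\Delta(\lambda))$.

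We claim that all steps in Lemma \ref{path} are allowed. By \eqref{eigen}, the eigenvalue $m-h=-2t_0-1$ occurs only when a coordinate makes one of the moves
\begin{equation}\label{blocked}
t_0+1\;\longrightarrow\;t_0\qquad\mbox{or}\qquad -t_0-1\;\longrightarrow\;-t_0 .
\end{equation}
Coordinate $j$ runs monotonically from $\eta_j$ to $\xi_j$, and there are four cases.
\begin{itemize}
\item If $\lambda_j\notin t+\mZ$, it never lies in $t_0+\mZ=-t_0+\mZ$.
\item If $\lambda_j\in\Sigma_t$, it starts in $\Sigma_{t_0}$. It then decreases from a value at most $t_0$, or increases from a value at least $-t_0$.
\item If $\lambda_j\in(t+\mZ)\setminus\Sigma_t$ and $\lambda_j\ge0$, then $\lambda_j>t$. The coordinate can only decrease, by \eqref{eta}, \eqref{window} and (b). It ends at $\xi_j\ge\lambda_j-\nu>t_0$.
\item If $\lambda_j\in(t+\mZ)\setminus\Sigma_t$ and $\lambda_j<0$, then $\lambda_j<-t$. The coordinate can only increase, and it ends at $\xi_j\le\lambda_j+\nu<-t_0$.
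\end{itemize}
So the moves \eqref{blocked} do not occur.

Thus for every simple quotient $L(\xi)$ of $S\otimes\Delta(\lambda)$ there is an object $Y_\xi$, obtained from $T$ by allowed steps, such that $Y_\xi(\Delta(\lambda))$ maps onto $L(\xi)$. The modules $S\otimes\Delta(\lambda)$ and $Y_\xi(\Delta(\lambda))$ are projective in $\cO$. Hence $S\otimes\Delta(\lambda)$ is a direct summand of $Y(\Delta(\lambda))$, for a finite direct sum $Y$ of objects $Y_\xi$. By Lemma \ref{step}, $T$ generates $Y$. For $G=O(d)$, the object $T\otimes\det$ likewise generates $Y\otimes\det$. Lemmas \ref{summand} and \ref{det} complete the proof.
\end{proof}

\section{Howe duality}

\subsection{The theta lifts}

In this subsection and the next, the pair may also be complex. In that case $T$ and $e$ denote the tensor products of the objects and idempotents for the two weights in the parameter, and similarly for $\cR_\lambda$.

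\begin{theorem}\label{main}
Let $\pi$ be an irreducible $(\fg,K)$-module with non-critical parameter $\lambda$. If $G$ is of type $O(d)$, assume that $m\ge d$.

\textup{(i)} The ordinary lift $\Theta_0(T\pi)=e\,\Theta(\pi)$ is a direct summand of $\Theta(\pi)$ as an $(\fh,K')$-module. Intersection with it is an isomorphism from the lattice of $(\fg',K')$-submodules of $\Theta(\pi)$ onto the lattice of $(\fh,K')$-submodules of $\Theta_0(T\pi)$.

\textup{(ii)} We have $\Theta(\pi)\ne0$ if and only if $\Theta_0(T\pi)\ne0$. In that case $\Theta(\pi)$ has a unique maximal proper submodule, and the irreducible quotient is
\[
\theta(\pi)\;\cong\;\cR_\lambda e\otimes_{e\cR_\lambda e}\theta_0(T\pi).
\]

\textup{(iii)} If $\pi_1$ is any irreducible $(\fg,K)$-module such that $\theta(\pi)$ is a quotient of $\Theta(\pi_1)$, then $\pi_1\cong\pi$.
\end{theorem}
\begin{proof}
Lemmas \ref{End} and \ref{T} and Theorem \ref{generation} hold for complex pairs as well, by applying them to each of the two factors. By definition
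\[
e\,\Theta(\pi)=\Gamma(T(\pi^\vee))=\Theta_0(T\pi).
\]
Since $\cR_\lambda e\cR_\lambda=\cR_\lambda$, the functor $N\mapsto eN$ is an equivalence from $\cR_\lambda$-modules to $e\cR_\lambda e$-modules, with inverse $\cR_\lambda e\otimes_{e\cR_\lambda e}-$. As $K'$ fixes $e$, it is also an equivalence for modules with a compatible $K'$-action. The two algebras are quotients of $\cU(\fg')$ and $\cU(\fh)$, by Lemmas \ref{End} and \ref{T}(ii). This proves (i), and (ii) then follows from Theorem \ref{howe}.

For (iii), note that $\cU^G$ acts on $\omega$ through $(\cW\otimes\End S)^G$, hence through $\cU(\fg')$. On $\Theta(\pi_1)$ it acts by the same scalars as on $\pi_1$. These scalars can therefore be read off from the quotient $\theta(\pi)$, and so $\pi_1$ has parameter $\lambda$. Applying $e$ shows that $\theta_0(T\pi)$ is a quotient of $\Theta_0(T\pi_1)$. Theorem \ref{howe} gives $T\pi_1\cong T\pi$, and Lemma \ref{T}(i) gives $\pi_1\cong\pi$.
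\end{proof}

\subsection{The case $M\ge h$}

\begin{theorem}\label{duality}
If $M\ge h$, then Howe duality holds for every real form. The map $\pi\mapsto\theta(\pi)$ is a bijection between the irreducible $(\fg,K)$-modules and the irreducible $(\fg',K')$-modules which occur in a quotient $\pi\otimes\pi'$ of $\omega$, and
\[
\dim\Hom_{(\fg,K)\times(\fg',K')}(\omega,\pi\otimes\pi')=\begin{cases}1&\mbox{if }\pi'\cong\theta(\pi),\\0&\mbox{otherwise.}\end{cases}
\]
All full theta lifts are described by Theorem \ref{main}.
\end{theorem}
\begin{proof}
No parameter is critical. In type $O(d)$ we also have $m=M+2n\ge d+1$. So Theorem \ref{main} applies to every $\pi$.
\end{proof}

This settles \textbf{P1}, \textbf{P2} and \textbf{P3} for $M\ge h$, and results on the ordinary correspondence now transfer to supergroups. As an example, take $p,q\ge2k$ and $p+q-2n\ge2k+1$. By \cite{PP}, every irreducible Harish-Chandra module of $Sp(2k,\mR)$ if $p+q$ is even, and every genuine one of the metaplectic group if $p+q$ is odd, has a non-zero lift to $O(p,q)$. So $\theta$ embeds this whole admissible dual in that of $OSp(p,q|2n)$.

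\subsection{The case $M<h$}

\begin{theorem}\label{failure}
Howe duality fails for the following pairs.
\begin{itemize}
\item[\textup{(a)}] $(Sp(2k,\mR),OSp(p,q|2n))$ with $M\le2k$, $p\in k+1+2\mN$ and $q\ge k$, provided that $k\ge2$ or $M$ is even.
\item[\textup{(b)}] $(U(r,r),U(p,q|n))$ with $M<2r$ and $p,q\ge r$.
\end{itemize}
In both cases a one-dimensional $(\fg',K')$-module is a quotient of both $\Theta(\pi_1)$ and $\Theta(\pi_2)$, for non-isomorphic $\pi_1$ and $\pi_2$.
\end{theorem}
\begin{proof}
In case (a) put $r=k$, so that $\dim E=2r$ in both cases. We suppress covers in the notation. Let $P\subset G_\mR$ be the Siegel parabolic subgroup, the stabilizer of an $r$-dimensional isotropic subspace $E_0\subset E$. Then $P=(P\cap K)AN$ for an Iwasawa subgroup $AN$. For $g\in P$ put
\[
\mbox{(a)}\quad\psi(g)=|\det g|_{E_0}|^{1/2},\quad\kappa=2k+2,\qquad\qquad\mbox{(b)}\quad\psi(g)=|\det g|_{E_0}|,\quad\kappa=2r .
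\]
The modular character of $P$ is $\psi^\kappa$. Let $\tau^u$ be the character $\det^u$ of $K=U(k)$ in case (a), and the character $\det^u\otimes\det^{-u}$ of $K=U(r)\times U(r)$ in case (b).

Let $\omega_{a,b}$ be the ordinary oscillator representation for the pair formed by $G_\mR$ and $O(a,b)$, respectively $U(a,b)$. In the Schr\"odinger model, evaluation at the origin is an eigenfunctional $\delta_{a,b}$ for $P$, with character $\psi^{a+b}$ on $AN$. It is non-zero on the Gaussian, which has $K$-type $\tau^{(a-b)/2}$.

On $\Lambda E$, consider the functional which sends $v$ to the top degree component of $v\wedge\ell$, where $\ell$ spans $\Lambda^rE_0$. Its $n$-th tensor power $\delta_S$ is an eigenfunctional for $P$ on $S$, with character $\psi^{M-m}$ on $AN$. Under $K$ we have $E=E^+\oplus E^-$, with both summands transversal to $E_0$. So $\delta_S$ is non-zero on each product of $n$ factors $\Lambda^rE^\pm$. Such a factor has $K$-type $\tau^{\pm1}$ in case (a) and $\tau^{\pm1/2}$ in case (b).

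Hence $\delta=\delta_{p,q}\otimes\delta_S$ is an eigenfunctional for $P$ on $\omega$, with character $\psi^M$ on $AN$. It is non-zero on a vector $v_u$ of $K$-type $\tau^u$ for every $u$ in the progression
\begin{equation}\label{range}
\frac M2-q,\;\dots,\;p-\frac M2,\qquad\mbox{with difference $2$ in case (a) and $1$ in case (b).}
\end{equation}

The functional $\delta$ is an eigenfunctional for $K'$, and we check that it is one for $\fg'$. Take the element of $\fg$ which is $1$ on $E_0$ and $-1$ on a complementary isotropic subspace. It has eigenvalues $\pm1$ on the generators of $\cW\otimes\End S$. Those with eigenvalue $1$ are the multiplications by the coordinate functions, the exterior multiplications by $E_0$, and the contractions with linear forms which vanish on $E_0$. The functional $\delta$ vanishes on their images. Up to a constant, each element of $\fg'$ is a sum of products of two generators of which the left one has eigenvalue $1$. So $\delta$ is a morphism onto a one-dimensional $(\fg',K')$-module $\pi'$.

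Put $M'=\kappa-M$. Suppose that $a+b=M'$ and that $u=(a-b)/2$ lies in \eqref{range}. For $v\in\omega$ and $w\in\omega_{b,a}$, the function $g\mapsto\delta(gv)\,\delta_{b,a}(gw)$ transforms on the left by a fixed character of $P$. This character is $\psi^\kappa$ on $AN$. It is trivial on $P\cap K$, as one sees by taking $v=v_u$ and $w$ the Gaussian. Therefore
\[
\langle v,w\rangle=\int_K\delta(gv)\,\delta_{b,a}(gw)\,dg
\]
is a $(\fg,K)$-invariant pairing, and it is non-zero on the same two vectors.

Let $Q_{a,b}\ne0$ be the quotient of $\omega$ by the left kernel of this pairing. The pair $(\fg',K')$ acts on it through $\pi'$. It is a subquotient of a representation induced from a character of $P$, so it has finite length. Its $K$-types are dual to $K$-types of $\omega_{b,a}$, so they occur in $\omega_{a,b}$. It now suffices to find two such modules without a common $K$-type, and to take irreducible quotients $\pi_1$ and $\pi_2$ of them.

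In case (b), both $u=\pm M'/2=\pm(r-M/2)$ lie in \eqref{range}, since $p,q\ge r$. The centre of $K$ acts on $\omega_{M',0}$ and $\omega_{0,M'}$ with weights of opposite signs. So we can use $Q_{M',0}$ and $Q_{0,M'}$.

In case (a) we have $M'\ge2$. Let $j\in\{0,1\}$ have the parity of $M$. Then $j<k$ by assumption, and $q\in k+1-j+2\mN$. So
\[
u_1=\frac{M'}2=k+1-\frac M2>0\qquad\mbox{and}\qquad u_2=j-\frac{M'}2=\frac M2-(k+1-j)<0
\]
both lie in \eqref{range}, and we can use $Q_{M',0}$ and $Q_{j,M'-j}$. Indeed, as a $K$-module
\[
\omega_{a,b}=\Sym(\mC^k\otimes\mC^a)\otimes\Sym\left((\mC^k)^*\otimes\mC^b\right)\otimes\tau^{(a-b)/2}.
\]
For $(a,b)=(M',0)$, the last coordinate of every highest weight is at least $u_1$. For $(a,b)=(j,M'-j)$ it is at most $u_2$, by the Pieri rule and $j<k$.
\end{proof}

\begin{remark}
The answer to \textbf{P1} can be negative as well. On the Schwartz functions on $\mC^k\otimes\mC^{n|n}$, evaluation at the origin and the Berezin integral are both $GL(k,\mC)$-invariant. They transform under $GL(n|n,\mC)$ by different characters, so the lift of the trivial module has two irreducible quotients. If $\mC^k$ is replaced by $\mC^{k|k}$, both functionals are invariant under $GL(k|k,\mC)\times GL(n|n,\mC)$. So multiplicity one can fail when both members are supergroups.
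\end{remark}

\subsection{The pair $(\osp(m|2n),\mathfrak{sl}_2)$}

We return to the pair of \cite{Cou}, now in arbitrary signature. For $q=0$ and $M\ge3$, the functor $T$ replaces the lowest weight $j+M/2$ by $j+m/2$, and Theorem \ref{main} matches the spherical harmonics of degree $j$ on $\mR^{m|2n}$ with those on $\mR^m$. In indefinite signature, the cases left open by Theorems \ref{duality} and \ref{failure} can be decided by combining \cite{Cou} with the minimal degree argument of \cite{HoweT}.

\begin{theorem}\label{sl2}
Let $p,q\ge1$. Howe duality for $(SL(2,\mR),OSp(p,q|2n))$ fails if and only if $p$ and $q$ are even and $p+q-2n\le2$.
\end{theorem}
\begin{proof}
For even $p$ and $q$ this follows from Theorems \ref{duality} and \ref{failure}. By symmetry we may therefore assume that $p$ is odd. Put $M_1=p-2n$. In the Fock model $\omega=\cP\otimes\cP'$, where $\cP$ and $\cP'$ are the polynomials on $\mR^{p|2n}$ and $\mR^q$, in variables $X_i$ and $y_l$. The polynomials of bidegree $(a,b)$ have $K$-weight $w(a-b)$, where $w(j)=j+(M_1-q)/2$.

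Let $\cH_a\subset\cP$ and $\cH'_b\subset\cP'$ be the spherical harmonics of degrees $a$ and $b$. Since $M_1$ is odd, \cite{Cou} shows that $\cP=\bigoplus_{i,a}R^{2i}\cH_a$, with $R^2$ the norm squared, and that the non-zero $\cH_a$ are irreducible for $OSp(p|2n)$. They are pairwise non-isomorphic, as they are distinguished by the Casimir eigenvalue $a(a+M_1-2)$ together with the action of $-1$. So the non-zero $\cH_a\otimes\cH'_b$ are pairwise non-isomorphic irreducible modules for $OSp(p|2n)\times O(q)$. We call them types. The action of this supergroup is determined by that of $(\fg',K')$.

The multiplicity space of $\cH_a\otimes\cH'_b$ in $\omega$ is the tensor product of a lowest weight and a highest weight Verma module for $\mathfrak{sl}_2$. It is generated by one vector of weight $w(a-b)$. The weight spaces of an irreducible $\pi$ are at most one-dimensional. So $\cH_a\otimes\cH'_b$ occurs at most once in $\Theta(\pi)$, and only if $w(a-b)$ is a weight of $\pi$. An irreducible quotient of $\Theta(\pi)$ thus determines a weight of $\pi$. It also determines the Casimir eigenvalue of $\pi$, as in the proof of Theorem \ref{main}(iii). These two data determine $\pi$, which answers \textbf{P2}.

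Let $\Theta(\pi)\neq0$, and choose a weight $w(j)$ of $\pi$ with $j\in\mZ$ and $|j|$ minimal. We assume $j\ge0$, the other case being the same with $\cP$ and $\cP'$ exchanged. A vector of weight $-w(j)$ generates $\pi^\vee$, so $\Theta(\pi)$ is a quotient of $\bigoplus_{a-b=j}\cP_a\otimes\cP'_b$. Each multiplication by $X_iy_l$ differs from an element of $\fg'$ by an operator which lowers the degree. By induction on the degree, this space is generated by $\cP_j\otimes1$. By minimality, the types $\cH_{j-2i}\otimes1$ with $i>0$ do not occur in $\Theta(\pi)$. So $\Theta(\pi)$ is generated by the type $\cH_j\otimes1$, which has multiplicity one. The sum of the submodules which do not contain this type is the unique maximal proper submodule. This answers \textbf{P1}.
\end{proof}

The bound in Theorem \ref{duality} is therefore exact in the following sense.

\begin{corollary}
\textup{(i)} Let $m\ge2k+1$. Howe duality holds for $(Sp(2k,\mR),OSp(p,q|2n))$ in all signatures with $p+q=m$ if and only if $m-2n\ge2k+1$, or $k=1$ and $m$ is odd.

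\textup{(ii)} Let $p,q\ge r$. Howe duality holds for $(U(r,r),U(p,q|n))$ if and only if $p+q-n\ge2r$.
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorems \ref{duality} and \ref{sl2}, together with the multiplicity free decomposition in \cite{Cou} for $k=1$, $m$ odd and $pq=0$. They are necessary by Theorem \ref{failure}, applied with $p=k+1$ in part (i).
\end{proof}

\end{document}
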